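\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Cs}{C^\infty_{0,\sigma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sub}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{\bf The principle of linearized stability for steady viscous flow past a rotating obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady Navier--Stokes flows of arbitrary size past a body that rotates and translates. If the linearized operator has spectrum in the open right half-plane, then every Leray--Hopf perturbation with small generic initial value departs from the flow, by a fixed amount and at the time predicted by linear theory. This holds for every flow with finite Dirichlet integral. We also prove a converse. If the translational velocity is not zero, such a flow is stable in the energy norm under initial and persistent disturbances if and only if the linearized problem has no eigenvalue in the closed right half-plane, eigenfunctions of infinite energy being admitted. For a body that only rotates, the same equivalence holds under a condition at spatial infinity, and an example shows that this condition cannot be omitted.
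\end{abstract}

\noindent{\it AMS classification:} 35Q30, 35B35, 76D05, 76E30, 47D06.

\section{Introduction}

\Sub{1.1. The initial--boundary value problem.}
Let $\Omega\subset\R^3$ be an exterior domain with Lipschitz boundary. Its complement is a body that moves along the $x_1$--axis with velocity $u_\infty\in\R$ and spins about this axis with angular velocity $\omega\in\R$. Put
\[
V(x)=u_\infty e_1+\omega e_1\times x,\qquad Zu=V\cdot\nabla u-\omega e_1\times u .
\]
Seen from the body, a liquid of viscosity $\nu>0$ obeys
\begin{equation}\label{NS}
\partial_tu-Zu+u\cdot\nabla u=\nu\Delta u-\nabla p+f,\qquad \div u=0,\qquad u|_{\partial\Omega}=V,
\end{equation}
and $u$ vanishes at infinity. Global weak solutions go back to Borchers \cite{Bo}. For local strong solutions see \cite{CT,GS02,GS05}.

\Sub{1.2. Steady flows and their perturbations.}
Let $U$ be a steady solution of \eqref{NS}. Our only standing assumption is
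\begin{equation}\label{Lq}
U\in L^q(\Omega)\quad\text{for some }q\in[3,\infty).
\end{equation}
We call $U$ a \emph{Leray solution} if $U\in L^6(\Omega)$ and $\nabla U\in L^2(\Omega)$. Leray solutions exist for all $\nu,\omega,u_\infty$ and for forces of any size \cite[Ch.~XI]{Ga}. The perturbation $v=u-U$ is solenoidal, vanishes on $\partial\Omega$, and satisfies
\begin{equation}\label{pert}
\partial_tv=\nu\Delta v+Zv-U\cdot\nabla v-v\cdot\nabla U-v\cdot\nabla v-\nabla p'+F .
\end{equation}
Here $F$ is a disturbance of the force. It is zero unless we mention it. We write $L$ for the linearized operator in $L^2_\sigma(\Omega)$, and
\[
s=\sup\big(\{0\}\cup\{\Re\lambda;\ \lambda\in\sigma(L)\}\big).
\]

\Sub{1.3. Known criteria for stability.}
The essential spectrum of $L$ touches the imaginary axis at all points $ik\omega$, $k\in\mathbb Z$ (see \cite{FN,GN20}), so there is no spectral gap. For $\omega=0$, stability has nevertheless been derived from conditions on eigenvalues by Sazonov \cite{Saz}, Deuring and Neustupa \cite{DN}, Neustupa \cite{Ne16} and Deuring \cite{De}. These works concern regular perturbations and use more decay of $U$ than a finite Dirichlet integral provides.

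For $\omega\ne0$, small flows are stable \cite{GS05,HS,Sh1}. For large flows, Galdi and Neustupa \cite{GN16}, following \cite{Ne09}, gave a sufficient condition. It is not a condition on the spectrum: it asks that the semigroup, applied to finitely many fields, be integrable in time in a local norm. We know of no eigenvalue criterion for a rotating body.

\Sub{1.4. Known results on instability.}
That $s>0$ forces nonlinear instability is classical in bounded domains \cite{Sat,Yu}. For $\omega=0$ it was proved in unbounded domains in \cite{Saz,FPS}, using analyticity of the semigroup. Rotation destroys analyticity, and the abstract theorem of \cite{SS} for $C_0$--semigroups does not admit the loss of a derivative in the nonlinear term.

The rotating case was settled by Galdi and Neustupa \cite{GN20}, whose paper is our starting point. They assume that $\partial\Omega\in C^{2+\mu}$ and that, for some $r_0\in(1,3)$,
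\begin{equation}\label{GN}
\nabla U\in L^{r_0}\cap L^3,\qquad |U|\le c,\qquad |\nabla U|\le c/(1+|x|).
\end{equation}
They show that if $s>0$, then certain strong solutions, issuing from small multiples of the real or imaginary part of a leading eigenfunction, reach a fixed $L^2$--distance from $U$. Note that \eqref{GN} implies \eqref{Lq}.

\Sub{1.5. Results of this paper.}
Theorem \ref{T2} strengthens the instability theorem of \cite{GN20}. It assumes only \eqref{Lq}. It applies to all small $L^2$ data outside a thin cusp around a proper subspace, and to every weak solution with such data. The departure is visible in finitely many local averages of $v$, and its time is determined up to a bounded error. Theorem \ref{T3} adds that the data which stay close to $U$ in $W^{1,2}$ lie on a Lipschitz graph of positive codimension.

Theorem \ref{T4} is the converse. Let $u_\infty\neq0$, let $\omega$ be arbitrary, and let $U$ be any Leray solution. Then the estimate
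\[
\sup_{t\ge0}\|v(t)\|_2^2+\int_0^\infty\|\nabla v\|_2^2\,dt\le C\Big(\|v(0)\|_2^2+\int_0^\infty\|F\|_{D'}^2\,dt\Big)
\]
holds for all weak solutions with small right-hand side \emph{if and only if} the linearized problem has no eigenvalue with $\Re\lambda\ge0$ and eigenfunction in $D\cap L^4$. Here $D$ is the homogeneous Sobolev space of solenoidal fields. For $u_\infty=0$ we obtain the same equivalence, with eigenfunctions in $D$, under a condition on $U$ at infinity. Theorem \ref{T5} shows that it is false without one, even in the class \eqref{GN}.

Two questions about Lyapunov stability with $F=0$ remain undecided. One is the critical case, in which $s=0$ and there is an eigenvalue on the imaginary axis. The other is the case $u_\infty=0$ without the condition at infinity, since our example disproves only the estimate above.

The reduction to finitely many components of $v$ is an idea of Neustupa \cite{Ne09}, used also in \cite{GN16,GN20}. The bootstrap in Section 3 is of the kind introduced in \cite{GuS} and used in \cite{FPS}. Our main additional tool is a bound for weak solutions in $L^4_xL^2_t$ (Lemma \ref{Lflux}). It is a time-dependent counterpart of the $L^4$ bound in Galdi's theory of steady Oseen flow \cite{Ga07}.

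\section{The linearized operator and weak solutions}

\Sub{2.1. Notation.}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$. The norms of $L^p$ and $W^{k,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$. The smooth solenoidal fields with compact support in $\Omega$ form the space $\Cs$ of \emph{test fields}. Its completions in the norms $\|w\|$, $\|w\|_{1,2}$ and $\|\nabla w\|$ are $H$, $W$ and $D$. Then $W=D\cap L^2$, and $D$ consists of the solenoidal $w\in L^6$ with $\nabla w\in L^2$ and zero trace \cite[Ch.~III]{Ga}. All these fields are extended by zero to $\R^3$. In linear problems the spaces are complex, and $D'\subset W'$ are the antiduals.

For $w\in D$ and $\phi\in\Cs$ define
\begin{gather*}
\la\cL_0w,\phi\ra=-\nu(\nabla w,\nabla\phi)-(w,Z\phi),\qquad
\la Bw,\phi\ra=(U\otimes w+w\otimes U,\nabla\phi),\\
\cL=\cL_0+B,\qquad \la\cN w,\phi\ra=(w\otimes w,\nabla\phi).
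\end{gather*}
Let $W_Z=\{w\in W;\ Zw\in W'\}$. The operator $L$ is the restriction of $\cL$ to $\{w\in W_Z;\ \cL w\in H\}$, and $L_0$ is defined in the same way from $\cL_0$.

Fix a sequence $\phi_1,\phi_2,\dots$ of real test fields that is dense among all real test fields in the $L^{6/5}$ norm, and put
\[
[w]_n=\max_{j\le n}|(w,\phi_j)|.
\]
These seminorms separate the points of $D$. Indeed, a field on which they all vanish has zero curl and zero divergence in $\R^3$.

\Sub{2.2. Basic inequalities.}
Let $T$ be a compact operator from $Y=W$ or $Y=D$ into a Banach space. For each $\eta>0$ there are $n$ and $C$ such that
\begin{equation}\label{ehr}
\|Tw\|\le\eta\|w\|_Y+C[w]_n .
\end{equation}
Otherwise we would find a weakly null sequence on which $T$ does not tend to zero.

Approximating $U$ in $L^q$ by bounded fields of bounded support, we see that $w\mapsto U\otimes w$ is compact from $W$ to $L^2$. Hence $B:W\to W'$ is compact. Since $\div U=0$,
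\begin{equation}\label{Bform}
|\Re\la Bw,w\ra|\le\|U\otimes w\|\,\|\nabla w\|\le\eta\|w\|_{1,2}^2+C[w]_n^2\qquad(w\in W),
\end{equation}
where $\eta>0$ is arbitrary and $n,C$ depend on $\eta$. We also have
\begin{equation}\label{Nest}
\|\cN w\|_{D'}\le\|w\|_4^2\le C\|w\|^{1/2}\|\nabla w\|^{3/2}.
\end{equation}

\Sub{2.3. Weak solutions.}
Let $v_0\in H$ and $F\in L^2(0,T;D')$ be real, with $T\le\infty$. A \emph{weak solution} on $[0,T)$ is a real, weakly continuous function $v:[0,T)\to H$ in $L^2_{loc}([0,T);W)$ such that $v(0)=v_0$,
\[
v'=\cL v+\cN v+F\quad\text{when tested with }\Cs,
\]
and, for all $t<T$,
\begin{equation}\label{EI}
\|v(t)\|^2+2\nu\int_0^t\|\nabla v\|^2\le\|v_0\|^2+2\int_0^t\la Bv+F,v\ra .
\end{equation}
Global weak solutions exist for all data, by Galerkin's method with a basis of test fields. The term $Z$ drops out of the energy balance. By \eqref{ehr}, the products of $U$ with the approximations converge strongly in $L^2$ on bounded time intervals, so \eqref{EI} passes to the limit. We shall use neither uniqueness nor regularity of weak solutions.

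\Sub{2.4. The term $Z$.}
The next lemma is proved by the usual cut-off argument, cf.\ \cite{FN,GN16}.

\begin{lemma}\label{Lskew}
If $w,z\in W_Z$, then $\la Zw,z\ra=-\overline{\la Zz,w\ra}$.
\end{lemma}

\begin{proof}
By polarization it suffices to show that $\Re\la Zw,w\ra=0$. Let $\zeta_r(x)=\zeta(|x|/r)$ be a smooth cut-off, equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge2r$. In the shell $A_r=\{r<|x|<2r\}$, Bogovskii's operator gives $b_r\in W_0^{1,2}(A_r)$ with
\[
\div b_r=\nabla\zeta_r\cdot w,\qquad \|b_r\|+r\|\nabla b_r\|\le C\|w\|_{L^2(A_r)}.
\]
The fields $\zeta_rw-b_r$ have bounded support and tend to $w$ in $W$. As $\zeta_r$ is radial,
\[
\Re(Zw,\zeta_rw)=-\frac{u_\infty}2\int\partial_1\zeta_r|w|^2\to0 .
\]
Moreover $|(Zw,b_r)|=|(w,Zb_r)|\le C\|w\|^2_{L^2(A_r)}\to0$.
\end{proof}

\Sub{2.5. The spectrum and the semigroup.}
Call $\gamma>0$ \emph{admissible} if $L$ has no eigenvalue on the line $\Re\lambda=\gamma$. The following theorem extends \cite[Theorem 1]{GN20} to the class \eqref{Lq}.

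\begin{theorem}\label{T1}
The operator $L$ generates a $C_0$--semigroup in $H$. For $\Re\lambda>0$, the operator $\lambda-\cL:W_Z\to W'$ is Fredholm of index zero. For each $\gamma>0$, the spectrum of $L$ in $\Re\lambda\ge\gamma$ consists of finitely many eigenvalues of finite algebraic multiplicity.

Let $\gamma$ be admissible, and let $\Pi_\gamma$ be the spectral projection for these eigenvalues. Then $R(\lambda)=(\lambda-\cL)^{-1}:W'\to W$ is uniformly bounded on the line $\Re\lambda=\gamma$, and
\begin{equation}\label{dich}
\|e^{tL}(1-\Pi_\gamma)\|\le Ce^{\gamma t}\qquad(t\ge0).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Re\lambda>0$. The form of $\lambda-\cL_0$ is coercive on $\Cs$, so Galerkin's method solves $(\lambda-\cL_0)w=G$ in $W$ for every $G\in W'$. By Lemma \ref{Lskew} the solution is unique, and $R_0(\lambda)=(\lambda-\cL_0)^{-1}:W'\to W$ has norm at most $1/\min(\nu,\Re\lambda)$. Thus
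\[
\lambda-\cL=(1-BR_0(\lambda))(\lambda-\cL_0),
\]
where $BR_0(\lambda)$ is compact in $W'$ and analytic in $\lambda$.

Let $|\lambda_k|\to\infty$ with $\Re\lambda_k\ge\gamma$, and let $G_k$ be bounded in $W'$. Then $w_k=R_0(\lambda_k)G_k$ is bounded in $W$, and the equation shows that $\lambda_k(w_k,\phi)$ is bounded for each test field $\phi$. So $w_k\rightharpoonup0$ and $Bw_k\to0$. Hence $\|BR_0(\lambda)\|\to0$ as $|\lambda|\to\infty$ in $\Re\lambda\ge\gamma$. The analytic Fredholm theorem now gives the assertions on the spectrum, and it shows that $R(\lambda)$ is bounded in this half-plane away from the eigenvalues.

By Lemma \ref{Lskew} and \eqref{Bform}, $L-c$ is dissipative for large $c$, so the Lumer--Phillips theorem applies. Finally, \eqref{dich} is the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN} in $\ker\Pi_\gamma$.
\end{proof}

Under \eqref{GN}, the operator of \cite{GN20} is a generator contained in $L$, so it equals $L$.

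The same proof applies to $\cL^*=\nu\Delta-Z+B^*$. By Lemma \ref{Lskew}, its part in $H$ is the adjoint $L^*$. For $\phi\in\Cs$, the functional $\cL^*\phi$ is given by an $L^2$ field of compact support. Hence $\phi\in D(L^*)$ and $L^*\phi\in H\cap D'$. By \eqref{Bform}, $D(L^*)$ embeds continuously in $W$. Therefore
\begin{equation}\label{adj}
\|e^{tL^*}\phi\|_{1,2}\le C_{\phi,\mu}\,e^{\mu t}\qquad(\phi\in\Cs,\ \mu>s).
\end{equation}

\Sub{2.6. Variation of parameters.}

\begin{lemma}\label{Lduh}
Let $v\in L^2(0,T;W)$ be weakly continuous in $H$ on $[0,T]$, and let $v'=\cL v+G$ when tested with $\Cs$, where $G\in L^1(0,T;W')$. Then, for $\psi\in D(L^*)$ and $t\le T$,
\begin{equation}\label{duh}
(v(t),\psi)=(v(0),e^{tL^*}\psi)+\int_0^t\la G(\tau),e^{(t-\tau)L^*}\psi\ra\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cL\int_0^tv=v(t)-v(0)-\int_0^tG\in W'$, so $\int_0^tv\in W_Z$. Lemma \ref{Lskew} then gives $(v,\psi)'=(v,L^*\psi)+\la G,\psi\ra$ for every $\psi\in D(L^*)$. If $\psi\in D((L^*)^2)$, we may differentiate $(v(\tau),e^{(t-\tau)L^*}\psi)$ in $\tau$ and obtain \eqref{duh}. The general case follows by density in the graph norm.
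\end{proof}

\section{Instability}

In this section $U$ satisfies \eqref{Lq} and $F=0$.

\begin{theorem}\label{T2}
Let $s>0$, and let $\Pi$ be the spectral projection for the eigenvalues with $\Re\lambda=s$. There are positive constants $\alpha,\gamma,\epsilon_1,C$ and an integer $n$ such that, for each $\epsilon\in(0,\epsilon_1]$, the following holds with some $\delta_0>0$. Let $v_0\in H$ be real, with
\begin{equation}\label{cusp}
0<\|v_0\|\le\delta_0,\qquad \|\Pi v_0\|\ge\|v_0\|^{1+\alpha},
\end{equation}
and let $t^*$ be the first time at which $\|e^{tL}\Pi v_0\|=\epsilon$. Then every global weak solution with $v(0)=v_0$ satisfies
\begin{equation}\label{escape}
[v(t^*)]_n\ge\epsilon/C,\qquad \|v(t)\|\le C\epsilon\,e^{-\gamma(t^*-t)}\quad(0\le t\le t^*).
\end{equation}
In particular this applies, for all small $\delta$, to $v_0=\delta a$ with any real $a\in H\setminus\ker\Pi$. In that case there is an integer $k=k(a)\ge0$ such that
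\begin{equation}\label{time}
t^*=\frac1s\Big(\log\frac1\delta-k\log\log\frac1\delta\Big)+O(1)\qquad(\delta\to0).
\end{equation}
\end{theorem}

Since $\Cs$ is dense in $H$, we can take $a\in\Cs$. Also, $[v]_n$ is dominated by every Lebesgue or Sobolev norm of $v$ on a fixed bounded set. So $U$ is unstable whichever of these norms are used to measure the data and the solution.

\begin{theorem}\label{T3}
Let $\gamma\in(0,s)$ be admissible. For $\epsilon>0$ let $\mathcal T$ be the set of initial values of global weak solutions with $\|v(t)\|_{1,2}\le\epsilon$ for a.a.\ $t>0$. If $\epsilon$ is small, then
\[
\|\Pi_\gamma(a-b)\|\le\|(1-\Pi_\gamma)(a-b)\|\qquad(a,b\in\mathcal T).
\]
Thus $\mathcal T$ lies on a Lipschitz graph of codimension $\operatorname{rank}\Pi_\gamma\ge1$, and it is nowhere dense in $W$.
\end{theorem}

\Sub{3.1. Weak solutions follow the linear flow.}

\begin{lemma}\label{Lgrow}
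Let $s\ge0$ and let $\gamma>s/2$ be admissible. For real $v_0\in H\setminus\{0\}$ put
\[
h(t)=\|e^{tL}\Pi_\gamma v_0\|+e^{\gamma t}\|v_0\| .
\]
There are constants $\epsilon_0,C,C_m>0$, independent of $v_0$ and $T$, such that every weak solution on $[0,T)$ with $v(0)=v_0$ satisfies
\[
\|v(t)\|\le Ch(t),\qquad [v(t)-e^{tL}v_0]_m\le C_mh(t)^2\quad(m=1,2,\dots)
\]
whenever $t<T$ and $h(t)\le\epsilon_0$.
\end{lemma}

\begin{proof}
By \eqref{dich}, and by the position of the spectrum of $L$ on the range of $\Pi_\gamma$,
\begin{equation}\label{hmon}
\|e^{tL}v_0\|\le Ch(t),\qquad h(\tau)\le Ce^{-\gamma(t-\tau)}h(t)\quad(\tau\le t).
\end{equation}
Put $Y(t)=\|v(t)\|^2+\nu\int_0^t\|\nabla v\|^2$. By \eqref{EI} and \eqref{Bform}, there is $n$ such that $Y(t)\le\|v_0\|^2+\int_0^t(\gamma Y+C[v]_n^2)$. Gronwall's lemma gives
\[
Y(t)\le e^{\gamma t}\|v_0\|^2+C\int_0^te^{\gamma(t-\tau)}[v(\tau)]_n^2\,d\tau .
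\]
Choose $A$ with $[e^{tL}v_0]_n\le\frac A2h(t)$ for all $t$ and $v_0$. Suppose that $[v]_n\le Ah$ on $[0,t_1]$. Then \eqref{hmon} yields $Y\le Ch^2$ on $[0,t_1]$. Let $I_k=[t_1-k-1,t_1-k]\cap[0,t_1]$. By \eqref{Nest} and H\"older's inequality,
\[
\int_{I_k}\|\cN v\|_{D'}\le C\sup_{I_k}Y\le Ce^{-2\gamma k}h(t_1)^2 .
\]
Apply \eqref{duh} and \eqref{adj} with $s<\mu<2\gamma$. We get
\[
[v(t_1)-e^{t_1L}v_0]_m\le C_m\sum_{k\ge0}e^{(\mu-2\gamma)k}h(t_1)^2\le C_m'h(t_1)^2 .
\]
If $t_1\le t$ and $h(t)\le\epsilon_0$, then $h(t_1)\le C\epsilon_0$. For small $\epsilon_0$, the case $m=n$ therefore gives $[v(t_1)]_n<Ah(t_1)$. The function $[v]_n$ is continuous and $[v(0)]_n<Ah(0)$. Hence $[v]_n\le Ah$ on all of $[0,t]$, and we may take $t_1=t$.
\end{proof}

If $s=0$, the lemma applies to every $\gamma>0$, with $\Pi_\gamma=0$. Then no weak solution reaches a fixed distance from $U$ in time $O(\log(1/\|v_0\|))$. So the hypothesis $s>0$ is also necessary for a departure in logarithmic time.

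\Sub{3.2. Proof of Theorem \ref{T2}.}
Choose an admissible $\gamma\in(s/2,s)$ with $\Pi_\gamma=\Pi$. Choose $\alpha>0$ and $\gamma'$ with $(1+\alpha)\gamma<\gamma'<s$. By \eqref{cusp},
\[
\epsilon=\|e^{t^*L}\Pi v_0\|\ge c\,e^{\gamma't^*}\|v_0\|^{1+\alpha}.
\]
For $\epsilon\le1$ and small $\delta_0$ it follows that
\[
e^{\gamma t^*}\|v_0\|\le C\|v_0\|^{1-(1+\alpha)\gamma/\gamma'}\le\epsilon^2 .
\]
Thus $h(t^*)\le2\epsilon$. If $\epsilon_1$ is small, \eqref{hmon} and Lemma \ref{Lgrow} give the second inequality in \eqref{escape}.

Take $n$ so large that $[\cdot]_n$ is a norm on the finite-dimensional range of $\Pi$. Then
\[
[v(t^*)]_n\ge[e^{t^*L}\Pi v_0]_n-Ce^{\gamma t^*}\|v_0\|-C_nh(t^*)^2\ge c\epsilon-C\epsilon^2,
\]
which gives the first inequality. Finally, the Jordan form of $L$ on the range of $\Pi$ shows that $\|e^{tL}\Pi a\|$ is comparable to $(1+t)^ke^{st}$ for some $k$. This gives \eqref{time}. \qed

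\Sub{3.3. Strong solutions.}
We check that Theorem \ref{T2} contains the theorem of \cite{GN20}, which is stated for strong solutions. In this subsection only, assume \eqref{GN} and $\partial\Omega\in C^{2+\mu}$. Let $v_0=\delta a$ with real $a\in\Cs\setminus\ker\Pi$. We use three facts recorded in \cite[Section 2]{GN20}.

First, there is a strong solution $v\in C([0,T);W)$, and $\|v(t)\|_{1,2}\to\infty$ as $t\to T$ if $T<\infty$ \cite{CT,GS02}. It satisfies \eqref{EI} with equality. Second, $\|Bw\|\le C\|\nabla w\|$. Third, by \cite{HS,Sh2},
\[
\|\nabla e^{tL_0}g\|\le Ct^{-1/2}\|g\|,\qquad \|\nabla e^{tL_0}g\|\le Ct^{-3/4}\|g\|_{3/2}
\]
for $g\in L^2_\sigma$ and $g\in L^{3/2}_\sigma$, respectively.

Put $\beta=\|\nabla v\|$, so that $\|v\cdot\nabla v\|_{3/2}\le C\beta^2$. Let $t<T$, $t\le t^*$, and suppose that $\beta\le1$ on $[0,t]$. Write Duhamel's formula for $L_0$ on $[\max(0,t-\tau_0),t]$, where $\tau_0\le1$. Since $a\in D(L_0)$, and since $\|v\|\le C\epsilon$ on $[0,t]$ by Lemma \ref{Lgrow}, we obtain
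\[
\beta(t)\le C_a\delta+C\tau_0^{-1/2}\epsilon+C\tau_0^{1/4}.
\]
Choosing first $\tau_0$, then $\epsilon$, then $\delta$ small, we get $\beta(t)\le\frac12$. By continuity $\beta\le1$ as long as $t<T$ and $t\le t^*$. Hence $T>t^*$, and the strong solution itself satisfies \eqref{escape}.

\Sub{3.4. Proof of Theorem \ref{T3}.}
We use the Lyapunov--Perron argument, cf.\ \cite{He}. Let $z$ be the difference of two solutions as in the theorem. Then $z'=\cL z+G$ with $\|G\|_{W'}\le C\epsilon\|z\|_{1,2}$. On the line $\Re\lambda=\gamma$, the Laplace transforms satisfy
\[
\hat z=(1+R(\lambda)B)R_0(\lambda)z(0)+R(\lambda)\hat G .
\]
The energy identity for $L_0$ gives $\|e^{-\gamma t}e^{tL_0}z(0)\|_{L^2(0,\infty;W)}\le C\|z(0)\|$. By Plancherel's theorem and Theorem \ref{T1}, the finite number $M=\|e^{-\gamma t}z\|_{L^2(0,\infty;W)}$ satisfies $M\le C\|z(0)\|+C\epsilon M$. So $M\le C\|z(0)\|$ for small $\epsilon$.

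Let $\psi$ be in the range of $\Pi_\gamma^*$. Then $\|e^{-tL^*}\psi\|_{1,2}\le Ce^{-\gamma't}\|\psi\|$ for some $\gamma'>\gamma$. Use $e^{-tL^*}\psi$ in \eqref{duh} and let $t\to\infty$. This gives
\[
|(z(0),\psi)|=\Big|\int_0^\infty\la G,e^{-\tau L^*}\psi\ra\,d\tau\Big|\le C\epsilon M\|\psi\|.
\]
Hence $\|\Pi_\gamma z(0)\|\le\frac12\|z(0)\|$ for small $\epsilon$, which implies the asserted inequality. The inequality extends to the closure of $\mathcal T$. No two points of that closure differ by a nonzero element of the range of $\Pi_\gamma$, so it has empty interior in $W$. \qed

\section{The converse: a criterion for stability}

Let $U$ be a Leray solution. We extend it by $V$ to the body, so that it is solenoidal in $\R^3$. We assume one of the following conditions.
\begin{itemize}
\item[(I)] $u_\infty\ne0$. In this case put $X=D\cap L^4$, with $\|w\|_X=\|\nabla w\|+\|w\|_4$.
\item[(II)] $U=U^1+U^2$, where $U^1\in L^3$ and $\sup|x|\,|U^2(x)|<\nu/2$. In this case put $X=D$.
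\end{itemize}
If both hold, either choice of $X$ may be used. Neither condition restricts the size of $U$ on bounded sets.

\begin{theorem}\label{T4}
Let $U$ be a Leray solution satisfying {\rm(I)} or {\rm(II)}. The following are equivalent.
\begin{itemize}
\item[\rm(a)] If $w\in X$, $\Re\lambda\ge0$ and $\cL w=\lambda w$, then $w=0$.
\item[\rm(b)] There is $C$ such that $\|\nabla w\|\le C\|(\lambda-\cL)w\|_{D'}$ whenever $w\in W_Z$, $\Re\lambda>0$ and $(\lambda-\cL)w\in D'$.
\item[\rm(c)] There are $\delta_0,C>0$ such that, if $\|v_0\|^2+\int_0^\infty\|F\|_{D'}^2\le\delta_0$, then every global weak solution satisfies
\[
\sup_{t\ge0}\|v(t)\|^2+\int_0^\infty\|\nabla v\|^2\le C\Big(\|v_0\|^2+\int_0^\infty\|F\|_{D'}^2\Big).
\]
\end{itemize}
If they hold, the solutions in {\rm(c)} satisfy $\int_t^{t+1}\|v\|^2\to0$ as $t\to\infty$. If such a solution satisfies the energy inequality also from almost every starting time, then $\|v(t)\|\to0$.
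\end{theorem}

We shall see in 4.3 that eigenvalues in the sense of (a) with $\Re\lambda>0$ belong to $\sigma(L)$. So either $s>0$ and Theorem \ref{T2} applies, or $U$ is stable in the sense of (c), or $s=0$ and there is an eigenvalue on the imaginary axis.

The proof occupies 4.1--4.5. Two technical lemmas and the decay statement are proved in the Appendix.

\Sub{4.1. Reduction to finitely many components.}
We consider two kinds of functions $v$ on $[0,T]$, $T<\infty$.
\begin{itemize}
\item Restrictions of global weak solutions. For these put $\sigma=1$.
\item Solutions $v\in C^1([0,T];H)\cap C([0,T];W)$ of $v'=\cM v+F$, where $\cM$ is $\cL$ or $\cL^*$ and $F\in C([0,T];D')$. For these put $\sigma=0$.
\end{itemize}
By Lemma \ref{Lskew}, the second kind satisfy \eqref{EI} with equality, real parts being taken. Put
\[
\cE=\sup_{[0,T]}\|v\|^2,\qquad \cD=\int_0^T\|\nabla v\|^2,\qquad \cF=\int_0^T\|F\|_{D'}^2 .
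\]
In case (II) put $\cQ=0$. In case (I) put
\[
\cQ=\|v\|^2_{L^4_xL^2_t}=\Big(\int\Big(\int_0^T|v|^2dt\Big)^2dx\Big)^{1/2}.
\]
All constants below are independent of $v$ and $T$.

\begin{lemma}\label{Lflux}
In case {\rm(I)}, $\cQ\le C(\cE+\cD+\cF+\sigma\cE\cD)$.
\end{lemma}

This is proved in 6.2.

\begin{lemma}\label{Lred}
There are $n$ and $C$ such that
\begin{equation}\label{red}
\cE+\cD+\cQ\le C\Big(\|v(0)\|^2+\cF+\int_0^T[v]_n^2+\sigma\cE\cD\Big).
\end{equation}
Moreover, if $w\in W_Z$, $\Re\lambda>0$ and $(\lambda-\cM)w\in D'$, then
\begin{equation}\label{redres}
\Re\lambda\,\|w\|^2+\|w\|_X^2\le C\big(\|(\lambda-\cM)w\|_{D'}^2+[w]_n^2\big).
\end{equation}
\end{lemma}

\begin{proof}
In case (II), the map $w\mapsto U^1\otimes w$ is compact from $D$ to $L^2$. Hardy's inequality, \eqref{ehr} and the first inequality in \eqref{Bform} give
\[
|\Re\la Bw,w\ra|\le\theta\nu\|\nabla w\|^2+C[w]_n^2\qquad\text{with }\theta<1 .
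\]
So \eqref{red} follows from \eqref{EI}.

In case (I), $|\Re\la Bw,w\ra|\le\int|\nabla U||w|^2$. Split $|\nabla U|$ into a part of $L^2$ norm at most $\eta$ and a bounded part of bounded support. By \eqref{ehr},
\[
\int_0^T|\Re\la Bv,v\ra|\le\eta(\cQ+\cD)+C\int_0^T[v]_n^2 .
\]
Insert this in \eqref{EI}, use Lemma \ref{Lflux}, and take $\eta$ small. This proves \eqref{red}.

For \eqref{redres}, apply \eqref{red} to $v=e^{\lambda t}w$, divide by $\int_0^Te^{2t\Re\lambda}dt$, and let $T\to\infty$.
\end{proof}

\Sub{4.2. (a) implies (b).}
If (b) fails, there are $w_k\in W_Z$ and $\lambda_k$ with $\Re\lambda_k>0$, $\|w_k\|_X=1$ and $(\lambda_k-\cL)w_k\to0$ in $D'$. A subsequence converges weakly in $X$ to some $w$, and \eqref{redres} shows that $[w]_n>0$. For every $j$, the equation shows that $\lambda_k(w_k,\phi_j)$ is bounded. Hence $\lambda_k$ is bounded. A limit point $\lambda$ satisfies $\Re\lambda\ge0$ and $\cL w=\lambda w$, contrary to (a).

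\Sub{4.3. (b) implies (a).}
The next lemma is proved in 6.3.

\begin{lemma}\label{Lapp}
Let $w\in X$ and $\cL w=\lambda w$. There are $w_k\in W_Z$ and $\eta_k\to0$ such that $w_k\to w$ in $D$ and
\[
|\la(\lambda-\cL)w_k,\psi\ra|\le\eta_k\|\psi\|_X\qquad(\psi\in W).
\]
\end{lemma}

If $\Re\lambda>0$ and $\lambda\notin\sigma(L)$, then $R(\lambda):W'\to W$ is bounded, so $w_k\to0$ and $w=0$. This proves the remark after Theorem \ref{T4}.

Now assume (b). By Theorem \ref{T1}, $s=0$ and $R(\lambda):D'\to D$ is uniformly bounded in $\Re\lambda>0$. By duality,
\begin{equation}\label{resadj}
\sup_{\Re\lambda>0}\|(\lambda-\cL^*)^{-1}\|_{D'\to D}<\infty .
\end{equation}
Let $w,\lambda$ be as in (a). For $\phi\in\Cs$ and $\epsilon>0$ put $\psi=(\bar\lambda+\epsilon-\cL^*)^{-1}\phi$. Since $[\psi]_n\le C\|\nabla\psi\|$, \eqref{resadj} and \eqref{redres} give $\epsilon\|\psi\|^2+\|\psi\|_X^2\le C_\phi$. Therefore
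\[
|(w_k,\phi)|=|\la(\lambda+\epsilon-\cL)w_k,\psi\ra|\le C_\phi\big(\eta_k+\epsilon^{1/2}\|w_k\|\big).
\]
Let $\epsilon\to0$ and then $k\to\infty$. We obtain $(w,\phi)=0$ for all $\phi$, so $w=0$.

\Sub{4.4. (b) implies (c).}
We estimate the components of $v$ by duality. Let $g\in C_0^\infty(0,T)$ be real and extended by zero, with $\|g\|_{L^2}\le1$. For $\psi\in H\cap D'$ put
\[
z_\psi(t)=\int_0^tg(\tau)e^{(t-\tau)L^*}\psi\,d\tau .
\]
This is a classical solution of $z'=L^*z+g\psi$ with $z(0)=0$. As $s=0$, it is $O(e^{\gamma t})$ in $D(L^*)$ for every $\gamma>0$. Its Laplace transform is $\hat g(\lambda)(\lambda-L^*)^{-1}\psi$. Apply Plancherel's theorem on $\Re\lambda=\gamma$, use \eqref{resadj}, and let $\gamma\to0$. This gives
\[
\|z_\psi\|_{L^2(0,\infty;D)}\le C\|\psi\|_{D'} .
\]

Let $\phi$ be a real test field and $z=z_\phi$. By \eqref{red} for $\cL^*$, we have $\sup_t\|z(t)\|\le C_\phi$. Moreover $z'=g\phi+z_{L^*\phi}$ and $L^*\phi\in H\cap D'$. So both $z$ and $z'$ are bounded in $L^2(0,\infty;D)$, and hence $\|z\|_{L^4(0,\infty;D)}\le C_\phi$.

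For a weak solution $v$, formula \eqref{duh} and Fubini's theorem give
\[
\int_0^Tg(T-t)(v(t),\phi)\,dt=(v_0,z(T))+\int_0^T\la\cN v(\tau)+F(\tau),z(T-\tau)\ra\,d\tau .
\]
By \eqref{Nest}, $\|\cN v\|_{L^{4/3}(0,T;D')}\le C\cE^{1/4}\cD^{3/4}$. Taking the supremum over $g$, we find
\[
\int_0^T[v]_n^2\le C\big(\|v_0\|^2+\cF+\cE^{1/2}\cD^{3/2}\big).
\]
Together with \eqref{red}, this yields for every $T$
\[
\cE+\cD\le C_0(\|v_0\|^2+\cF)+C_0\cD(\cE+\cD).
\]
Let $\delta_0<1/(4C_0^2)$. As long as $\cD\le1/(2C_0)$, we get
\[
\cE+\cD\le2C_0(\|v_0\|^2+\cF)<1/(2C_0).
\]
Since $\cD$ is continuous in $T$ and vanishes at $T=0$, this bound holds for all $T$. That is (c).

\Sub{4.5. (c) implies (b).}
This step uses neither (I) nor (II). Let $F\in L^2(0,\infty;D')$ be real, and let $v^\delta$ be a weak solution with $v_0=0$ and force $\delta F$. By (c), $v^\delta/\delta$ is bounded in $L^\infty(0,\infty;H)\cap L^2(0,\infty;D)$ as $\delta\to0$. A weak limit $z$ solves $z'=\cL z+F$, $z(0)=0$, and satisfies
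\[
\|z\|_{L^2(0,\infty;D)}\le C\|F\|_{L^2(0,\infty;D')}.
\]
By linearity, such a solution also exists for complex $F$.

Let $\Re\lambda>0$ and $G\in D'$, and take $F=e^{-\bar\lambda t}G$. Then $w=2\Re\lambda\int_0^\infty e^{-\lambda t}z\,dt$ lies in $W$ and solves $(\lambda-\cL)w=G$. By the Cauchy--Schwarz inequality, $\|\nabla w\|\le C\|G\|_{D'}$. So the range of $\lambda-\cL$ contains $D'$, which is dense in $W'$. Being Fredholm of index zero, $\lambda-\cL$ is bijective, and (b) follows.

\section{A body that does not translate}

\begin{theorem}\label{T5}
Let $u_\infty=0$ and $\omega\in\R$. There is a smooth solenoidal field $U$, with $U=V$ on $\partial\Omega$ and
\[
|\nabla^mU(x)|\le C_{m,\eta}(1+|x|)^{-1-m+\eta}\qquad(m\ge0,\ \eta>0),
\]
such that {\rm(a)} holds with $X=D$, but {\rm(b)} and {\rm(c)} fail.
\end{theorem}

This $U$ is a Leray solution for the smooth force defined by \eqref{NS}, and it satisfies \eqref{GN}. In the proof we indicate the dependence of $B$ and $\cL$ on $U$ by a subscript. We put
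\[
\kappa(U)=\inf\big\{\|(\lambda-\cL_U)w\|_{D'};\ w\in W_Z,\ \|\nabla w\|=1,\ \Re\lambda>0\big\}.
\]
Then (b) means that $\kappa(U)>0$, and $|\kappa(U+U')-\kappa(U)|\le C\|U'\|_3$.

\Sub{5.1. An amplifying vortex ring.}
We use the mechanism by which a potential vortex turns swirl into meridional motion, cf.\ \cite{AB}. Let $(r,\varphi,x_1)$ be cylindrical coordinates, and let $\mathcal R=\{1<r<2,\ 0<x_1<1\}$. Put $\Theta=\chi(r,x_1)r^{-1}e_\varphi$, where $\chi$ is smooth, has compact support in $\{r>0\}$, and equals $1$ on $\mathcal R$.

Take a nonzero smooth solenoidal axisymmetric field $\psi$ without swirl, supported in $\mathcal R$. Write $\nu\Delta\psi=ae_r+be_1$, and put
\[
\psi^1=\partial_1\psi,\qquad \psi^2=\xi e_\varphi,\qquad \xi=-\tfrac12r^2(\partial_1a-\partial_rb).
\]
Direct computation gives
\[
B_\Theta\psi^1=0,\qquad B_\Theta\psi^2=2r^{-2}\xi e_r,\qquad \nu\Delta\psi^1=\nabla b+(\partial_1a-\partial_rb)e_r .
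\]
So $w=\psi^1+\theta^{-1}\psi^2$ satisfies $(\nu\Delta+B_{\theta\Theta})w=\theta^{-1}\nu\Delta\psi^2$ up to a gradient. Also $Zw=0$, because $w$ is axisymmetric and $u_\infty=0$.

Let $\Theta^\ell(x)=\ell^{-1}\Theta(x/\ell)$, and let $U'$ have bounded support. Use $w(x/\ell)$ in the definition of $\kappa$, and let $\lambda\downarrow0$. For all large $\theta$ and $\ell$ we obtain
\begin{equation}\label{amp}
\kappa(U'+\theta\Theta^\ell)\le C/\theta ,
\end{equation}
with $C$ independent of $U'$, $\theta$ and $\ell$.

\Sub{5.2. Proof of Theorem \ref{T5}.}
Hopf's cut-off \cite[Section III.6]{Ga} gives a smooth solenoidal extension $U_0$ of the boundary values, with bounded support and $\|U_0\otimes w\|\le\frac\nu2\|\nabla w\|$ on $D$. Then $\kappa(U_0)\ge\nu/2$. We construct $U_j=U_{j-1}+\theta_j\Theta^{\ell_j}$ with
\[
0<\kappa(U_j)\le1/j\qquad(j\ge1).
\]
By \eqref{amp} and the continuity of $\kappa$ in $\theta$, this is possible for every sufficiently large $\ell_j$, with $0\le\theta_j\le Cj$.

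Once $U_j$ is chosen, fix $w_j\in W_Z$ and $\lambda_j$ with $\|\nabla w_j\|=1$, $\Re\lambda_j>0$ and $\|(\lambda_j-\cL_{U_j})w_j\|_{D'}\le2/j$. Fix also a radius $\varrho_j$ with the following property:
\begin{quote}
If $w\in D$, $\|\nabla w\|\le1$, $\Re\lambda\ge0$, and $\la(\lambda-\cL_{U_j})w,\phi\ra=0$ for all test fields $\phi$ supported in $|x|<\varrho_j$, then $[w]_j\le1/j$.
\end{quote}
Such a radius exists. Otherwise the argument of 4.2 would produce a nonzero eigenfunction of $\cL_{U_j}$ in $D$ with $\Re\lambda\ge0$. Theorem \ref{T4} excludes this, since $U_j$ satisfies (II) and (b).

Let the $\ell_j$ grow so fast that the rings have disjoint supports, that $U=\lim U_j$ has the stated decay, and that for every $j\ge1$
\[
U=U_j\ \text{ for }|x|<\varrho_j,\qquad \|U-U_j\|_\infty\|w_j\|\le1/j .
\]
Then $\kappa(U)\le4/j$ for all $j$. So (b) fails, and by 4.5 so does (c). On the other hand, an eigenfunction $w\in D$ of $\cL_U$ with $\Re\lambda\ge0$ and $\|\nabla w\|\le1$ satisfies $[w]_j\le1/j$ for all $j$. Hence $w=0$, and (a) holds. \qed

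\section{Appendix}

\Sub{6.1. Transfer to the whole space.}
Let $\rho\in C_0^\infty(\R^3)$ be radial and nonnegative, with integral $1$. Let $S_k$ be convolution with $\rho_k=k^{-3}\rho(\cdot/k)$, for $k\ge1$. It commutes with $Z$, and $\|w-S_kw\|\le Ck\|\nabla w\|$. As $k\to\infty$, $S_k\to0$ strongly in $L^p$ for $1<p<\infty$, also for functions with values in a Hilbert space. As in \cite{DL}, the commutator $\Gamma_kw=S_k(U\cdot\nabla w)-U\cdot\nabla S_kw$ is
\[
\Gamma_kw(x)=\int\nabla\rho_k(z)\cdot\big(U(x-z)-U(x)\big)\,w(x-z)\,dz .
\]
By Minkowski's inequality, uniformly in $k$,
\begin{equation}\label{comm}
\|\Gamma_kw\|_{4/3}\le C\|\nabla U\|\,\|w\|_4 .
\end{equation}
This also holds for functions with values in a Hilbert space.

Let the body lie in the ball $|x|<r_0$, and let $\mathcal B=\{|x|<2r_0\}$. Take $\chi\in C_0^\infty(\mathcal B)$ equal to $1$ near $\{|x|\le r_0\}$. For a solenoidal field $\Phi$ in $\R^3$ put $K\Phi=\chi\Phi-b$, where $b$ is Bogovskii's solution of $\div b=\nabla\chi\cdot\Phi$ in $r_0<|x|<2r_0$. Then $K\Phi$ is solenoidal and supported in $\overline{\mathcal B}$, and
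\[
\|K\Phi\|_{m,2}\le C\|\Phi\|_{W^{m,2}(\mathcal B)}\qquad(m=0,1,2).
\]
Moreover $1-K$ maps $\Cs(\R^3)$ into $\Cs$.

Put $J=(1-K)S_1$. Then $JZ-ZJ=ZKS_1-KZS_1$, and the values of this operator are supported in $\overline{\mathcal B}$. For $\Phi\in\Cs(\R^3)$, Sobolev's inequality gives
\begin{equation}\label{Jest}
\|J\Phi-\Phi\|_{1,2}+\|\nabla J\Phi\|_3+\|(JZ-ZJ)\Phi\|\le C\|\nabla\Phi\| .
\end{equation}

Let $v$ be as in 4.1. By splitting linear solutions into real and imaginary parts, we may assume that $v$ is real. Up to gradients, $\cL$ and $\cL^*$ have the form $\nu\Delta\pm(Z-U\cdot\nabla)-G$, where $G$ is a matrix field with $|G|=|\nabla U|$. We treat the upper sign. For the other one, replace $(u_\infty,\omega,U)$ by its negative.

Define $y=J^*v=S_1v-S_1K^*v$, the adjoints being taken in $L^2_\sigma(\R^3)$. Since $\|K^*v\|\le C\|v\|_{L^2(\mathcal B)}$,
\begin{equation}\label{yv}
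\|y\|\le C\|v\|,\qquad \|y-v\|_{1,2}\le C\|\nabla v\| .
\end{equation}
Test the equation for $v$ with $J\Phi$, and use \eqref{Jest} term by term.
\begin{itemize}
\item The viscous term and the force are bounded by $C(\|\nabla v\|+\|F\|_{D'})\|\nabla\Phi\|$.
\item The nonlinear term is bounded by $\|v\|\,\|v\|_6\|\nabla J\Phi\|_3\le C\|v\|\,\|\nabla v\|\,\|\nabla\Phi\|$.
\item The term $-(v,ZJ\Phi)$ differs from $-(y,Z\Phi)$ by at most $C\|\nabla v\|\,\|\nabla\Phi\|$.
\item The form $\mathfrak b(w,\Phi)=(U\cdot\nabla w+Gw,\Phi)$ is bounded by $C\|\nabla w\|\,\|\Phi\|_3$. After an integration by parts, it is also bounded by $C\|w\|_3\|\nabla\Phi\|$. So by \eqref{Jest} and \eqref{yv}, $\mathfrak b(v,J\Phi)$ differs from $\mathfrak b(y,\Phi)$ by at most $C\|\nabla v\|\,\|\nabla\Phi\|$.
\end{itemize}
Let $P$ be the Helmholtz projection in $\R^3$, and put $\Lambda=\cE+\cD+\cF+\sigma\cE\cD$. We have shown that
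\begin{equation}\label{yeq}
\partial_ty-Zy=-P(U\cdot\nabla y+Gy)+g\ \text{ in }\R^3,\qquad \int_0^T\|g\|_{\dot H^{-1}}^2\le C\Lambda ,
\end{equation}
with $g$ solenoidal. Neither (I) nor (II) was used.

The right-hand side of \eqref{yeq} lies in $L^2(0,T;H^{-1})$, and $y\in L^2(0,T;H^1)$. The operator $Z$ generates the group of screw motions, which acts isometrically on these spaces. Removing it by a change of variables and applying the Lions--Magenes lemma, we get
\begin{equation}\label{weight}
\frac12\frac d{dt}\int m|y|^2+\frac{u_\infty}2\int m'|y|^2=\la g,P(my)\ra-\mathfrak b(y,P(my))
\end{equation}
for every smooth $m=m(x_1)$ with $m$ and $m'$ bounded.

\Sub{6.2. Proof of Lemma \ref{Lflux}.}
We bound the energy that passes through a slab. Put
\[
\Sigma=\sup_{a\in\R}\int_0^T\!\!\int_{a<x_1<a+1}|y|^2\,dx\,dt<\infty ,\qquad h(x)=\|y(x,\cdot)\|_{L^2(0,T)} .
\]
Then $\|\nabla h\|^2\le C\Lambda$, and $\|h(x_1,\cdot)\|^2_{L^2(\R^2)}\le C(\Sigma+\Lambda)$ for a.a.\ $x_1$. Ladyzhenskaya's inequality in the planes $x_1=\text{const}$ gives
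\begin{equation}\label{lady}
\|y\|^2_{L^4_xL^2_t}=\|h\|_4^2\le C(\Sigma+\Lambda)^{1/2}\Lambda^{1/2}.
\end{equation}

In \eqref{weight} take $m=m_0(x_1-a)$, where $m_0$ is smooth and nondecreasing, $m_0'\ge1$ on $[0,1]$, and $m_0'=0$ outside $[-1,2]$. Write $P(my)=my-\nabla\pi$. Since $\|\nabla P(my)\|\le\|\nabla(my)\|$,
\[
\int_0^T|\la g,P(my)\ra|\le C\Lambda^{1/2}(\Lambda+\Sigma)^{1/2}.
\]
As $U$ and $y$ are solenoidal, both $(U\cdot\nabla y,\nabla\pi)$ and $(y\cdot\nabla U,\nabla\pi)$ equal $-\int U_iy_j\partial_i\partial_j\pi$. Hence
\[
\mathfrak b(y,P(my))=-\frac12\int(U\cdot e_1)\,m'|y|^2-(y\cdot\nabla U,\nabla\pi)+(Gy,my-\nabla\pi).
\]
The first term is bounded by $C\|U\|_6\|y\|_{L^2(\operatorname{supp}m')}^{3/2}\|y\|_6^{1/2}$. So its time integral is at most $C\Sigma^{3/4}\Lambda^{1/4}$.

The projection $P$ is bounded in $L^4(\R^3)$, and hence in $L^4(\R^3;L^2(0,T))$ by the Marcinkiewicz--Zygmund theorem. So the time integrals of the other two terms are at most $C\|\nabla U\|\,\|h\|_4^2$.

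Now integrate \eqref{weight} over $(0,T)$, use \eqref{lady}, and take the supremum over $a$. We obtain
\[
|u_\infty|\,\Sigma\le C\big(\Lambda+\Lambda^{1/2}\Sigma^{1/2}+\Lambda^{1/4}\Sigma^{3/4}\big).
\]
As $u_\infty\ne0$, this gives $\Sigma\le C\Lambda$, and then $\|y\|^2_{L^4_xL^2_t}\le C\Lambda$. Finally, by Minkowski's inequality and \eqref{yv},
\[
\|v-y\|^2_{L^4_xL^2_t}\le\int_0^T\|v-y\|_4^2\le C\cD .
\]
This proves the lemma. \qed

\Sub{6.3. Proof of Lemma \ref{Lapp}.}
Put $u_k=S_kw$ and $w_k=w-u_k+Ku_k$. Then $w_k$ is solenoidal, vanishes on the body, and lies in $L^2$. So $w_k\in W$. We have $\|\nabla u_k\|\to0$ and $\|Ku_k\|_{1,2}\to0$, so $w_k\to w$ in $D$.

The formulas of 2.1 define $\cL$ also on test fields in $\R^3$. Put $g=(\lambda-\cL)w$ in this sense. Since $(1-K)\Phi\in\Cs$, we have $\la g,\Phi\ra=\la g,K\Phi\ra$. Hence $|\la g,\Phi\ra|\le C\|\nabla\Phi\|$. As $S_k$ commutes with $\cL_0$, we have, on $\Cs$,
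\[
(\lambda-\cL)w_k=-S_kg-(S_kBw-Bu_k)+(\lambda-\cL)Ku_k .
\]
The first term tends to zero in $D'$. So does the last, since $Ku_k$ is supported in a fixed ball.

In case (II), $U\otimes w\in L^2$ and $\|U\otimes u_k\|\le C\|\nabla u_k\|$. So $S_kBw$ and $Bu_k$ both tend to zero in $D'$.

In case (I),
\[
Bu_k-S_kBw=\Gamma_kw+S_k(w\cdot\nabla U)-u_k\cdot\nabla U .
\]
The last two terms tend to zero in $L^{4/3}$, because $w\in L^4$. For any $\tilde w\in C_0^\infty(\R^3)$,
\[
\|\Gamma_k\tilde w\|_{4/3}\le\|S_k(U\cdot\nabla\tilde w)\|_{4/3}+\|U\|_6\|S_k\nabla\tilde w\|_{12/7}\to0 .
\]
By \eqref{comm} and density, $\Gamma_kw\to0$ in $L^{4/3}$ as well.

In both cases the asserted bound holds on $\Cs$. It extends to $W$ by density, and it shows that $w_k\in W_Z$. \qed

\Sub{6.4. Decay of the perturbations.}
We split into high and low frequencies, in the spirit of \cite{ORS}. Let $v$ be a solution as in (c). Then \eqref{yeq} holds on $(0,\infty)$ with $\Lambda<\infty$. In case (I), moreover, $y\in L^4_xL^2_t$. Since $S_k$ commutes with $Z$,
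\[
\frac12\frac d{dt}\|S_ky\|^2=\la g,S_k^2y\ra-\mathfrak b(y,S_k^2y).
\]
In case (II), $|\mathfrak b(y,S_k^2y)|\le C\|\nabla y\|\,\|\nabla S_ky\|$. In case (I),
\[
\mathfrak b(y,S_k^2y)=(\Gamma_ky+S_k(Gy),S_ky),
\]
and by \eqref{comm} the first factor is bounded in $L^{4/3}_xL^2_t$, uniformly in $k$. Therefore
\[
\sup_t\|S_ky(t)\|^2\le\|S_ky(0)\|^2+C\|S_k\nabla y\|_{L^2_{x,t}}+C\|S_ky\|_{L^4_xL^2_t},
\]
where the last term is absent in case (II). The right-hand side tends to zero as $k\to\infty$.

By \eqref{yv}, $\|v\|\le\|S_ky\|+Ck\|\nabla v\|$ for a.a.\ $t$. Letting first $t\to\infty$ and then $k\to\infty$, we obtain $\int_t^{t+1}\|v\|^2\to0$.

Finally, $\la Bv+F,v\ra$ is integrable on $(0,\infty)$. This follows from Lemma \ref{Lflux} in case (I), and from the boundedness of $B:D\to D'$ in case (II). If the energy inequality holds from a.a.\ starting times $\tau$, then
\[
\|v(t)\|^2\le\|v(\tau)\|^2+2\int_\tau^\infty|\la Bv+F,v\ra|\qquad(t>\tau).
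\]
The right-hand side tends to zero along a suitable sequence $\tau\to\infty$. This completes the proof of Theorem \ref{T4}. \qed

\end{document}
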